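\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sb}{\overline{\Sigma}}

\begin{document}
\title{\large\textbf{Exact Multiplicity of Steady States of the Adiabatic Tubular Reactor at Arbitrary P\'eclet Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The number of steady states of the axial dispersion model of an adiabatic tubular reactor is determined for a first order exothermic reaction. For all P\'eclet and Damk\"ohler numbers there are at most three steady states. The response curve is exactly S-shaped below one critical P\'eclet number and is monotone otherwise. This is proved for the Frank-Kamenetskii rate without restriction, and for the Arrhenius rate when the temperature rise $\beta$ and the activation energy $\gamma$ satisfy $\beta\le2$ or $\gamma\ge2(1+\beta)$. For the catalyst slab and the one-dimensional perturbed Gelfand problem, the curve is shown to be monotone or exactly S-shaped for all kinetic parameters and all Biot numbers.
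\end{abstract}

\noindent\textbf{Keywords}: Reaction-diffusion-advection; tubular reactor; exact multiplicity; S-shaped bifurcation curve; cusp

\section{Introduction}
In a tubular reactor, the flow carries cold reactant downstream while dispersion returns part of the heat of reaction upstream. This feedback allows several steady states under the same operating conditions, and it causes ignition, extinction and hysteresis. The standard model is a reaction-diffusion-advection system with the boundary conditions of Danckwerts \cite{Dan}. Computations going back to Raymond and Amundson \cite{RA} and Hlav\'a\v cek and Hofmann \cite{HH} show a simple picture for an adiabatic reactor with a first order reaction and equal P\'eclet numbers for heat and mass. There are at most three steady states, they lie on an S-shaped curve, and the S disappears as the P\'eclet number increases.

Most rigorous results give uniqueness in some parameter ranges and \emph{at least} two or three steady states in others, by upper and lower solutions or fixed point methods \cite{Am,Co,La,WL}. Hastir, Lamoline, Winkin and Dochain \cite{HLWD} obtained one or three steady states by perturbation from the well-stirred limit of large diffusion, and the stability of these states was studied in \cite{HWD}. To our knowledge, the upper bound three at a general P\'eclet number has remained open.

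More is known without advection, where a first integral gives an explicit time map. The equation then describes a porous catalyst slab \cite{Ar,Da}. Hastings and McLeod \cite{HM} proved that its solution curve is exactly S-shaped when the activation energy is sufficiently large. If reactant consumption is neglected, one obtains the perturbed Gelfand problem. After partial results such as \cite{KL}, Huang and Wang \cite{HW} proved the conjecture that a single value of the activation energy separates monotone from S-shaped curves in the one-dimensional Dirichlet problem. See \cite{DL} for the disk at large activation energy, and \cite{Ta} for ignition and extinction under Newton cooling.

In this paper we count the steady states without a time map and without a small parameter. Our main findings are as follows.
\begin{enumerate}
\item The tubular reactor has at most three steady states at every P\'eclet number, and one critical P\'eclet number separates exactly S-shaped response curves from monotone ones. This holds for every Frank-Kamenetskii rate, and for Arrhenius rates with $\beta\le2$ or $\gamma\ge2(1+\beta)$ (Theorem \ref{reactor}).
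\item For the slab with an Arrhenius reaction of order one or zero, the curve is monotone or exactly S-shaped for all parameters and all Biot numbers (Theorem \ref{slab}). For these orders, this removes the large parameter from \cite{HM}.
\item For the Frank-Kamenetskii reactor, and for the perturbed Gelfand problem at each Biot number, the kinetic parameter has a single transition value (Theorem \ref{kin}). This extends the theorem of \cite{HW} to Robin boundary conditions.
\end{enumerate}

The weight $e^{cx}$, where $c$ is the advection rate, makes the linearized problem symmetric and provides a Lyapunov function. We use it, together with the weighted Wronskian of $u_x$ and a positive solution of the linearized problem, as Wang and Shi \cite{WS} do for a river model with the same type of boundary conditions. Determining the direction of a turn by comparing these two functions goes back to Korman, Li and Ouyang \cite{KLO}, and the continuation of degenerate solutions in a second parameter was studied by Shi \cite{Sh}. The new step is an estimate of the \emph{third} derivative of the solution curve at an arbitrary cusp. It is obtained by taking the ratio of the two functions as the independent variable.

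Section 2 introduces the model and a general class of reaction rates. Section 3 describes the solution curve and its degenerate points. The general exact multiplicity theorem is proved in Section 4 and applied in Section 5. Section 6 states what remains open.

\section{Model}
Let $u$ be the conversion and $\vartheta$ the scaled temperature rise. We place the outlet at $x=0$ and the inlet at $x=1$. With equal dispersion coefficients for heat and mass, the model is
\begin{equation}\label{pde}
\begin{cases}
u_t=u_{xx}+cu_x+\la(1-u)k(\vartheta), & 0<x<1,\ t>0,\\
\vartheta_t=\vartheta_{xx}+c\vartheta_x+\la(1-u)k(\vartheta), & 0<x<1,\ t>0,\\
u_x=\vartheta_x=0, & x=0,\\
u_x+cu=\vartheta_x+c\vartheta=0, & x=1.
\end{cases}
\end{equation}
Here $c>0$ is the P\'eclet number, $\la/c>0$ is the Damk\"ohler number, and $k$ is the rate constant. At a steady state, $\vartheta-u$ solves a homogeneous linear problem and vanishes. We are led to
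\begin{equation}\label{ss}
\begin{cases}
u''+cu'+\la f(u)=0,\qquad 0<x<1,\\
u'(0)=0,\qquad \cB u:=u(1)+\nu u'(1)=0.
\end{cases}
\end{equation}
We always assume
\begin{enumerate}
\item[(A)] $c\ge0$, $\nu\ge0$, $c\nu\le1$, and $\nu>0$ if $c>0$.
\end{enumerate}
The reactor is the case $c\nu=1$ with $f(u)=(1-u)k(u)$. The slab is the case $c=0$, where $1/\nu$ is the Biot number and $\nu=0$ is the Dirichlet condition. The classical rates, all with positive parameters, are
\begin{enumerate}
\item[(K1)] Frank-Kamenetskii: $f(u)=(1-u)e^{Bu}$, $0\le u\le1$;
\item[(K2)] first order Arrhenius: $f(u)=(1-u)\exp\dfrac{\gamma\beta u}{1+\beta u}$, $0\le u\le1$;
\item[(K3)] zero order Arrhenius (perturbed Gelfand): $f(u)=\exp\dfrac{\gamma u}{\gamma+u}$, $u\ge0$.
\end{enumerate}

We treat them under the following general conditions.
\begin{enumerate}
\item[(f1)] Either $R<\infty$, $f\in C^\infty[0,R]$, $f>0$ on $[0,R)$ and $f(R)=0$; or $R=\infty$ and $f$ is smooth, positive and bounded on $[0,\infty)$.
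\item[(f2)] $f'(0)>0$, and there is $u_*\in(0,R)$ such that $f''>0$ on $[0,u_*)$ and $f''<0$ on $(u_*,R)$.
\end{enumerate}
Under (f2) we define
\[
F(u)=\frac{f(0)^2}{2f'(0)}+\int_0^uf(y)\,dy,\qquad G=2f'F-f^2 .
\]
Since $G(0)=0$ and $G'=2f''F$, the set $\{G>0\}$ is an interval containing $(0,u_*]$, and $f'>0$ on it. We need one of two conditions on the third derivative:
\begin{enumerate}
\item[(f3a)] $R<\infty$, and $ff'''<\frac{13}{6}f'f''$ at every $u\ge u_*$ with $f'(u)>0$;
\item[(f3b)] $f'''(u)<0$ at every $u\ge u_*$ with $G(u)>0$.
\end{enumerate}
Note that (f3a) implies (f3b), which implies $f'''(u_*)<0$. We say that (H) holds if $f$ satisfies (f1) and (f2), and either (f3a) holds, or $c=0$ and (f3b) holds.

A solution of \eqref{ss} means a classical solution with $0\le u\le R$.

\section{Basic properties of solutions}
\subsection{The solution curve}
Assume (f1), and extend $f$ to a smooth bounded function on $\mathbb R$ which is positive on $(-\infty,R)$. Let $u$ solve the differential equation in \eqref{ss} with $u(0)=s$ and $u'(0)=0$. Put
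\[
z(s,\la,c,\nu)=\cB u,\qquad p=-u',\qquad w=u_s,\qquad
\cL\phi=\phi''+c\phi'+\la f'(u)\phi .
\]
For $0<s<R$ and $\la>0$ we have $e^{cx}p=\la\int_0^xe^{cy}f(u)\,dy$. Hence $p>0$ on $(0,1]$, and
\[
\cB p=(1-c\nu)p(1)+\nu\la f(u(1))>0 .
\]
We repeatedly use the identity
\begin{equation}\label{green}
\big(e^{cx}(\psi\phi'-\psi'\phi)\big)'=e^{cx}(\psi\cL\phi-\phi\cL\psi).
\end{equation}
Since $\cL p=\cL w=0$, $w(0)=1$ and $w'(0)=0$, it gives
\begin{equation}\label{wr}
e^{cx}(wp'-w'p)=K:=\la f(s)>0 .
\end{equation}
Also, for any $C^1$ function $\phi$,
\begin{equation}\label{cmp}
\cB\phi=(\phi/p)(1)\,\cB p+\nu p(1)\,(\phi/p)'(1).
\end{equation}

\begin{proposition}\label{curve}
Suppose that (f1) holds. For each $s\in(0,R)$ there is a unique $\la=\La(s)>0$ for which \eqref{ss} has a solution with $u(0)=s$, and these are all the solutions. The function $\La$ is smooth in $(s,c,\nu)$, $\La(0^+)=0$, $\La(R^-)=\infty$, and $\La'$ has the sign of $z_s$.
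\end{proposition}
\begin{proof}
The function $u_\la$ has zero initial data and $\cL u_\la=-f(u)$. By \eqref{green}, $u_\la/p$ decreases strictly from $0$. Hence $z_\la<0$ by \eqref{cmp}. Moreover $z=s-\int_0^1p\,dx-\nu p(1)$, which equals $s$ at $\la=0$. If $z\ge0$, then $0\le u\le s$ and
$s\ge\frac12\la e^{-c}\min_{[0,s]}f$.
Thus $z$ has exactly one zero $\la=\La(s)$, and $\La(0^+)=0$. The implicit function theorem gives smoothness and $\La'=-z_s/z_\la$.

For fixed $\la$ we have $z\to R$ as $s\to R$, by continuous dependence if $R<\infty$ and by the boundedness of $f$ otherwise. So $\La(R^-)=\infty$. Finally, $s=0$ gives $z<0$, and $s=R<\infty$ gives $z=R$.
\end{proof}

We call the curve \emph{monotone} if $\La$ is strictly increasing. We call it \emph{S-shaped} if there are $s_1<s_2$ such that $\La$ is strictly increasing on $(0,s_1]$ and on $[s_2,R)$, and strictly decreasing on $[s_1,s_2]$. In the first case \eqref{ss} has exactly one solution for each $\la>0$. In the second case it has exactly three solutions for $\La(s_2)<\la<\La(s_1)$, exactly two at the ends of this interval, and exactly one otherwise.

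\subsection{The linearized problem}
From now on $\la=\La(s)$. We call $s$ \emph{degenerate} if $\La'(s)=0$, and a \emph{cusp} if $\La'(s)=\La''(s)=0$. Define
\[
I(x)=\la\int_0^xe^{cy}f''(u)w^3\,dy,\qquad
N=e^{cx}(w'^2-ww'')=e^{cx}\big(w'^2+cww'+\la f'(u)w^2\big).
\]

\begin{lemma}\label{deg}
Suppose that (f1) holds and $s$ is degenerate. Then $w>0$ on $[0,1)$ and $\kappa:=-e^cw'(1)>0$. For every $\phi\in C^2[0,1]$,
\begin{equation}\label{bd}
\kappa\,\cB\phi=e^c(w\phi'-w'\phi)(1)=\phi'(0)+\int_0^1e^{cx}w\,\cL\phi\,dx .
\end{equation}
Moreover $\La''(s)$ has the sign of $-I(1)$, and
\begin{equation}\label{nec}
\int_0^1e^{cx}\big(f(u)-uf'(u)\big)w\,dx=0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\cB w=z_s=0$. By \eqref{wr}, $w/p$ is strictly decreasing on $(0,1]$, so \eqref{cmp} gives $w(1)\ge0$. Hence $w>0$ on $[0,1)$. Since $w(1)=-\nu w'(1)$ and $(w,w')(1)\ne(0,0)$, we get $w'(1)<0$ and the first equality in \eqref{bd}. The second one follows from \eqref{green}.

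Taking $\phi=u$ gives \eqref{nec}. Taking $\phi=u_{ss}$, for which $\cL u_{ss}=-\la f''(u)w^2$, gives $\kappa z_{ss}=-I(1)$. Finally $\La''=-z_{ss}/z_\la$ at a degenerate point.
\end{proof}

At a degenerate point we set, for $0\le x<1$,
\[
\rho=p/w,\qquad a=-w'/w .
\]
From \eqref{green}, \eqref{wr} and $\cL(w')=\la f''(u)pw$, we obtain
\begin{equation}\label{basic}
\rho'=\frac{K}{e^{cx}w^2}>0,\qquad a'=\frac NK\,\rho',\qquad N'=-\rho I' .
\end{equation}
Also $\rho(0)=a(0)=0$ and $N(0)=\la f'(s)$.

We shall count the points of the set
\[
\cM=\{s\in(0,R):\ \La'(s)=0,\ \La''(s)\le0\}.
\]

\begin{lemma}\label{loc}
Suppose that (f1)--(f2) hold and $s\in\cM$. Then $u(1)<u_*$ and
\begin{equation}\label{N}
0<N(1)<\la f'(s).
\end{equation}
If $c=0$, then also $G(s)>0$. Under (H), the set $\cM$ lies in a compact subset of $(0,R)$ which does not depend on the admissible $(c,\nu)$.
\end{lemma}
\begin{proof}
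Since $I(1)\ge0$, we have $u(1)<u_*$. Thus $f'(u(1))>0$, and
\[
N(1)=e^c\big((1-c\nu)w'(1)^2+\la f'(u(1))w(1)^2\big)>0 .
\]
Define $x_*\in[0,1)$ by $u(x_*)=\min\{s,u_*\}$. Then $I'$ has the sign of $x-x_*$ on $(0,1)$, so
\[
N(0)-N(1)=\int_0^1\big(\rho-\rho(x_*)\big)\,dI+\rho(x_*)I(1)>0 .
\]
This proves \eqref{N}.

If $c=0$, then $K=\la f(u)w-w'p$ and $p^2=2\la(F(s)-F(u))$. We apply the Cauchy--Schwarz inequality at $x=1$ and use $G(u(1))\ge0$ to get
\[
K^2\le N(1)\Big(p(1)^2+\la\frac{f(u(1))^2}{f'(u(1))}\Big)\le2\la N(1)F(s)<2\la^2f'(s)F(s).
\]
Hence $G(s)>0$.

By \eqref{nec}, $s$ is at least the first positive zero of $f-uf'$. If $R<\infty$, the inequality $f'(s)>0$ keeps $s$ away from $R$. If $R=\infty$, then (H) requires $c=0$, and $\{G>0\}$ is bounded. Indeed, otherwise (f3b) would give $f'''<0$ on $[u_*,\infty)$ and $f\to-\infty$.
\end{proof}

\section{Exact multiplicity}
\subsection{Structure of a cusp}
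Let $s$ be a cusp. Then $I(1)=0$, so $u(1)<u_*<s$, and $u(x_*)=u_*$ for one $x_*\in(0,1)$. The function $I$ decreases strictly from $0$ to $-A:=I(x_*)$ and then increases strictly to $0$. Define
\[
\sigma=\frac{f'(s)}{f(s)}>0,\qquad \Sigma=\sigma-\frac{u_{ss}}{w}.
\]
We take $\rho\in[0,\rho_1)$ as the independent variable, where $\rho_1=\rho(1^-)$ is finite if and only if $\nu>0$. By \eqref{green}, $\Sigma'=I/(e^{cx}w^2)$. Therefore
\begin{equation}\label{q}
q:=-\Sigma_\rho=-I/K>0\quad\text{on }(0,\rho_1),\qquad \Sigma|_{\rho=0}=\sigma .
\end{equation}
By \eqref{basic}, the functions $N/K$ and $\Sigma-\rho I/K$ have the same derivative and the same initial value. Hence
\begin{equation}\label{arho}
a_\rho=N/K=\Sigma-\rho\Sigma_\rho .
\end{equation}
As $x\to1$ we have $\rho I\to0$. This is clear for $\nu>0$, and for $\nu=0$ it follows from $I=O((1-x)^4)$ and $\rho=O((1-x)^{-1})$. Thus $\Sigma$ decreases strictly from $\sigma$ to
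\[
\Sigma_1:=N(1)/K>0 .
\]

If $\rho_1<\infty$, we extend $\Sigma$ by the constant $\Sigma_1$ for $\rho\ge\rho_1$. Let
$\Sb(\rho)=\rho^{-1}\int_0^\rho\Sigma(y)\,dy$. Integration of \eqref{arho} gives the first of the formulas
\begin{equation}\label{aZ}
a=\rho\,(2\Sb-\Sigma),\qquad Z(\rho):=K+\int_0^\rho(2a(y)-c)\,dy ,
\end{equation}
which we use to define $a$ and $Z$ for all $\rho\ge0$. Since $\rho''=(2a-c)\rho'$, we have $Z=\rho'>0$ along the solution. If $\rho_1<\infty$, then $a(\rho_1)=1/\nu\ge c$, and $a_\rho=\Sigma_1>0$ beyond $\rho_1$. Consequently
\begin{equation}\label{Zpos}
Z(\rho)>0\qquad\text{for all }\rho\ge0 .
\end{equation}

\begin{lemma}\label{two}
Suppose that (f1)--(f2) hold and $s$ is a cusp. Then
\begin{equation}\label{half}
\int_{x_*}^1\Sb\,dI\ge\frac{\sigma A}{2},
\end{equation}
and for every $\rho>0$,
\begin{equation}\label{drift}
\frac{Z(\rho)-c\rho}{\rho^2}\ge-\frac{13}{3}\,\Sb(\rho).
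\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_*=\rho(x_*)$, $m=\sigma-\Sigma=\int_0^\rho q$ and $\overline m=\sigma-\Sb$. The function $q$ increases to its maximum $q_*=A/K$ at $\rho_*$ and then decreases to $0$. So $m$ is convex on $[0,\rho_*]$, which gives $\overline m(\rho_*)\le m(\rho_*)/2$. Also
$\overline m_\rho=\rho^{-2}\int_0^\rho yq(y)\,dy\le q_*/2$. Integrating by parts,
\[
-\int_{\rho_*}^{\rho_1}\overline m\,dq
=q_*\overline m(\rho_*)+\int_{\rho_*}^{\rho_1}q\,\overline m_\rho\,d\rho
\le\frac{q_*}{2}\int_0^{\rho_1}q\,d\rho\le\frac{q_*\sigma}{2}.
\]
Since $dI=-K\,dq$, this is \eqref{half}.

Next, \eqref{Zpos} at the point $2\rho$ gives $Z(\rho)-c\rho>-2\int_\rho^{2\rho}a(y)\,dy$. By \eqref{aZ} and Fubini's theorem,
\[
\int_\rho^{2\rho}a(y)\,dy=2\rho^2\Sb(\rho)+\int_\rho^{2\rho}(4\rho-3y)\Sigma(y)\,dy .
\]
In the last integral $0<\Sigma(y)\le\Sb(\rho)$, and the positive part of $4\rho-3y$ has integral $\rho^2/6$. So the right side is at most $\frac{13}6\rho^2\Sb(\rho)$, which proves \eqref{drift}.
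\end{proof}

The next result is the main estimate. It uses no assumption on $f'''$ in the region where $f$ is convex.

\begin{proposition}\label{third}
Suppose that (H) holds. Then $\La'''(s)>0$ at every cusp.
\end{proposition}
\begin{proof}
At a cusp $\La'''=-z_{sss}/z_\la$, so we must show that $z_{sss}>0$. We have
$\cL u_{sss}=-\la f'''(u)w^3-3\la f''(u)wu_{ss}$. By \eqref{bd} and $I(1)=0$,
\[
\kappa z_{sss}=-\la\int_0^1e^{cx}f'''(u)w^4\,dx+3\int_0^1\Sigma\,dI=J_1+J_2,
\]
where $J_1$ and $J_2$ are the contributions of $[0,x_*]$ and $[x_*,1]$.

On $[x_*,1]$ let $W=e^{cx}w^4/p=e^{cx}w^3/\rho$. Then
\[
-e^{cx}f'''(u)w^4=W\,\frac{d}{dx}f''(u),\qquad
-W'=e^{cx}w^3\Big(\frac{3a-c}{\rho}+\frac{Z}{\rho^2}\Big).
\]
We integrate by parts. The boundary term vanishes at $x_*$ and is non-negative at $1$. Since $3a/\rho+3\Sigma=6\Sb$, we obtain
\[
J_2\ge\int_{x_*}^1\Big(6\Sb+\frac{Z-c\rho}{\rho^2}\Big)\,dI .
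\]
As $dI\ge0$ here, Lemma \ref{two} and \eqref{Zpos} give
\begin{equation}\label{J2}
J_2\ge\tfrac56\,\sigma A\quad\text{for all }c\ge0,\qquad J_2\ge3\sigma A\quad\text{if }c=0 .
\end{equation}

On $[0,x_*]$ we have $dI\le0$ and $\Sigma\le\sigma$. Hence
\[
J_1\ge P-3\sigma A,\qquad P:=-\la\int_0^{x_*}e^{cx}f'''(u)w^4\,dx .
\]
If $c=0$ and (f3b) holds, then $G>0$ on $[u_*,s]$ by Lemma \ref{loc}. So $P>0$ and $J_1+J_2>0$.

Now suppose that (f3a) holds. On $[0,x_*]$ we have $\cL(f(u))=f''(u)p^2\le0$. By \eqref{green}, $f(u)/w$ is non-increasing there, so $w\ge f(u)/f(s)$. Also $f'(u)\ge f'(s)>0$. Therefore
\[
-f'''(u)\,w>\frac{13}{6}\,\frac{f'(u)|f''(u)|}{f(u)}\,w\ge\frac{13}{6}\,\sigma|f''(u)| .
\]
This gives $P>\frac{13}6\sigma A$, and $J_1+J_2>(\frac{13}6-3+\frac56)\sigma A=0$.
\end{proof}

\subsection{Dependence on parameters}
We next determine the direction in which a cusp unfolds.

\begin{proposition}\label{trans}
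Suppose that (f1)--(f2) hold and $s$ is a cusp. Then
\begin{enumerate}
\item $z_{s\la}<0$;
\item if $\nu>0$, and $\nu$ is varied with $c\nu$ fixed, then $\partial_\nu\La'(s)<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let a dot denote the derivative, at fixed $s$, in a direction $(\dot\la,\dot c,\dot\nu)$. Put
\[
\ell=\frac{\dot\la}{2\la},\qquad \delta=\ell c-\dot c,\qquad \ep=\ell\nu+\dot\nu .
\]
The function $\chi=u_c$ has zero initial data and $\cL\chi=p$, so $\cB\chi>0$ by \eqref{bd}. Since $\cL(xp)=2\la f(u)-cp$, uniqueness for the initial value problem gives $\dot u=-\ell xp-\delta\chi$. This holds for every initial value $s$, and $p_s=-w'$. Thus
\begin{equation}\label{dot}
\dot z=-\ell\,\cB p-\ep p(1)-\delta\,\cB\chi,\qquad
\dot z_s=\ell\,\cB(w')+\ep w'(1)-\delta\,\cB\chi_s .
\end{equation}
By \eqref{bd}, $\kappa\cB p=K$ and $\kappa\cB(w')=-N(1)$. Hence $\cB(w')=-\Sigma_1\cB p$.

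Let $\psi=\Sigma w=\sigma w-u_{ss}$. Then $\cL\psi=\la f''(u)w^2$. As $\cB\psi=0$, the vector $(\psi,\psi')(1)$ is a multiple of $(w,w')(1)$, and the factor is $\lim_{x\to1}\psi/w=\Sigma_1$. Since $\cL\chi_s=-w'-\la f''(u)w\chi$, formulas \eqref{bd} and \eqref{green} give
\[
\kappa\,\cB\chi_s=\int_0^1e^{cx}(-ww'-\chi\cL\psi)\,dx
=\int_0^1e^{cx}wD\,dx+\Sigma_1\kappa\,\cB\chi ,
\]
where $D=-w'-\Sigma p$. By \eqref{aZ}, $D=2p(\Sb-\Sigma)$. So $D>0$ on $(0,1)$, $D(1)\ge0$, and $D(1)>0$ if $\nu>0$. Substituting in \eqref{dot}, we obtain
\begin{equation}\label{unf}
\dot z_s=\Sigma_1\dot z-\ep D(1)-\frac{\delta}{\kappa}\int_0^1e^{cx}wD\,dx .
\end{equation}

1. In the direction $(1,0,0)$ we have $\dot z<0$ and $\ep,\delta\ge0$. Hence $z_{s\la}<0$.

2. Take $\dot\nu=1$, $\dot c=-c/\nu$, and $\dot\la$ such that $\dot z=0$. Then $\ell=(\ep-1)/\nu$ and $\delta=c\ep/\nu$. If $\ep\le0$, then \eqref{dot} would give $\dot z>0$. So $\ep>0$ and $\delta\ge0$, and \eqref{unf} gives $\dot z_s<0$. Finally $\partial_\nu\La'=-\dot z_s/z_\la<0$.
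\end{proof}

\subsection{The shape of the solution curve}

\begin{lemma}\label{count}
Let $\La(s,\tau)$ be a smooth family of functions of $s$, with $\tau$ in an open interval. Suppose that the sets $\cM(\tau)$ stay in a compact part of the domain, locally uniformly in $\tau$, and that $\La_{sss}>0>\La_{s\tau}$ at every cusp. Then $n(\tau)=\#\cM(\tau)$ is finite and non-decreasing. The set of $\tau$ for which $\La(\cdot,\tau)$ has a local maximum is open, and with each point it contains all larger $\tau$.
\end{lemma}
\begin{proof}
Critical points are isolated, so $n$ is finite. Since $\La_s$ does not change sign at a cusp, the local maxima are exactly the points of $\cM$ with $\La_{ss}<0$.

Fix $\tau_0$. Each local maximum continues uniquely to nearby $\tau$. Near a cusp, $\La_s$ is strictly convex in $s$, and its minimum value decreases strictly through $0$ at $\tau_0$. So a neighborhood of the cusp contains no point of $\cM(\tau)$ for $\tau$ slightly below $\tau_0$, and exactly one for $\tau$ slightly above. By compactness, $\cM(\tau)$ has no other points.

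Thus $n(\tau)=n(\tau_0)$ for $\tau$ slightly above $\tau_0$. For $\tau$ slightly below $\tau_0$, $n(\tau)$ is the number of local maxima at $\tau_0$, which is at most $n(\tau_0)$. As $\tau_0$ is arbitrary, $n$ is non-decreasing. So is the number $n(\tau^-)$ of local maxima, and the last statement follows.
\end{proof}

\begin{theorem}\label{main}
Suppose that (A) and (H) hold.
\begin{enumerate}
\item The solution curve of \eqref{ss} is monotone or S-shaped. In particular, \eqref{ss} has at most three solutions for each $\la>0$.
\item If $\nu>0$ and the curve is S-shaped, then $s_1,s_2$ are its only degenerate points, and $\La''(s_1)<0<\La''(s_2)$.
\item Fix $\alpha=c\nu$. If $f-uf'\ge0$ on $[0,R)$, the curve is always monotone. Otherwise there is $\nu^*\in[0,\infty)$ such that, for $\nu>0$, the curve is S-shaped if and only if $\nu>\nu^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the family $c=\alpha/\nu$, $\nu>0$. By Lemma \ref{loc} and Propositions \ref{third} and \ref{trans}, Lemma \ref{count} applies with $\tau=\nu$. We claim that $n(\nu)\le1$ for large $\nu$.

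Write $b=1/\nu$, $\la=b\mu$ and $p=b\tilde p$. Then
\[
u'=-b\tilde p,\qquad \tilde p\,'=\mu f(u)-\alpha b\tilde p,\qquad z=u(1)-\tilde p(1).
\]
This problem is smooth at $b=0$, where $z=s-\mu f(s)$. Hence
\[
\nu\La\to\La_0(s):=s/f(s)\quad\text{in }C^3_{loc}(0,R)\quad\text{as }\nu\to\infty .
\]
A limit point $s_0$ of the sets $\cM(\nu)$ lies in $(0,R)$ by Lemma \ref{loc}. It satisfies $f(s_0)=s_0f'(s_0)$ and $\La_0''(s_0)=-s_0f''(s_0)/f(s_0)^2\le0$. So $s_0\le u_*$. Since $f-uf'$ is strictly decreasing on $[0,u_*]$, there is at most one such point.

If $s_0<u_*$, then $\La'$ is strictly decreasing in a fixed neighborhood of $s_0$ for large $\nu$. If $s_0=u_*$, then $\La_0'''(s_0)=-s_0f'''(s_0)/f(s_0)^2>0$, and $\La'$ is strictly convex in such a neighborhood. In both cases $\La'$ has at most one zero there with $\La''\le0$. This proves the claim, and so $n(\nu)\le1$ for all $\nu>0$.

It follows that $\La$ has at most one local maximum. The same is true for $\nu=c=0$. Indeed, local maxima have $\La''<0$ by Proposition \ref{third}, so they persist for small $\nu>0$. Since critical points are isolated, $\La(0^+)=0$ and $\La(R^-)=\infty$, part 1 follows.

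In part 2 we have $\cM=\{s_1\}$, so every other critical point has $\La''>0$ and equals $s_2$. In part 3, if $f-uf'\ge0$, then \eqref{nec} excludes degenerate points, as $f-uf'$ has at most two zeros. Otherwise $\La_0'<0$ somewhere, so the curve is S-shaped for large $\nu$, and Lemma \ref{count} gives $\nu^*$.
\end{proof}

\section{Applications}
\subsection{The classical reaction rates}
We first dispose of the parameters for which no turn occurs. The inequality $f\ge uf'$ reads $Bu(1-u)\le1$ for (K1), $\gamma\beta u(1-u)\le(1+\beta u)^2$ for (K2), and $\gamma^2u\le(\gamma+u)^2$ for (K3). It fails for some $u$ if and only if, respectively,
\begin{equation}\label{cstr}
B>4,\qquad \gamma\beta>4(1+\beta),\qquad \gamma>4 .
\end{equation}
If \eqref{cstr} does not hold, then \eqref{nec} is impossible and the curve is monotone.

\begin{lemma}\label{rates}
Let $f$ be one of (K1)--(K3), with $f''(0)>0$; this is the case under \eqref{cstr}. Then (f1), (f2) and (f3b) hold. Moreover (f3a) holds for (K1), and for (K2) when $\gamma\ge2(1+\beta)$.
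\end{lemma}
\begin{proof}
Condition (f1) is clear. We use the following variables.
\begin{itemize}
\item For (K2), let $T=(1+\beta u)/\gamma$, $\Theta=(1+\beta)/\gamma$ and $r=T^2/(\Theta-T)$. Then $f$ is a constant multiple of $(\Theta-T)e^{-1/T}$.
\item For (K3), let $T=(\gamma+u)/\gamma^2$ and $r=0$. Then $f$ is a constant multiple of $e^{-1/T}$.
\item For (K1), let $T=0$ and $r=1/(B(1-u))$.
\end{itemize}
Put $h=T^{-2}\,dT/du$ in the first two cases and $h=B$ in the third. Differentiation gives
\[
f'/f=h(1-r),\qquad f''/f=-h^2d,\qquad f'''/f=h^3H,
\]
where
\[
d=2T+2r-1,\qquad H=\tfrac32(1-2T)^2-\tfrac12-3r(1-2T).
\]
The function $d$ is strictly increasing in $u$ and eventually positive, and $d<0$ implies $r<1$. This proves (f2). If $f''(0)\le0$, then $f$ is concave and $f>uf'$, so \eqref{cstr} fails. It remains to consider the points with $d\ge0$ and $r<1$.

\smallskip\noindent\emph{Condition (f3a).} Expanding, we find that $H+\frac{13}6(1-r)d<0$ is equivalent to
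\begin{equation}\label{poly}
3T^2<1-3r+3r^2+\tfrac5{12}(1-r)d .
\end{equation}
The right side is at least $1/4$. So \eqref{poly} holds for $T\le1/4$, which covers (K1).

For (K2), assume $\Theta\le1/2$ and $T>1/4$. Then $d>2r-1/2$, and the right side of \eqref{poly} exceeds $(52r^2-47r+19)/24$. If $T\le1/3$, then $3T^2\le8/24$. If $T>1/3$, then $3T^2=3r(\Theta-T)<12r/24$. Both $52r^2-47r+11$ and $52r^2-59r+19$ have negative discriminant, so \eqref{poly} holds.

\smallskip\noindent\emph{Condition (f3b).} If $T\le1/2$, then $2r\ge1-2T\ge0$ gives $H\le-1/2$. If $1/2<T\le2/3$ and $r<1/3$, then $H<\frac16-\frac12+\frac13=0$. We show that $G\le0$ at all the remaining points, which occur only for (K2) and (K3).

The sign of $G$ is unchanged if $T$ is used as the variable. The point $u=0$ corresponds to $T_0=1/\gamma$. On $(0,T_0]$ the function $f$ is positive and convex, with $f(0^+)=0$. Comparison with its tangent at $T_0$ gives $f(T_0)^2/(2f_T(T_0))\le\int_0^{T_0}f$. Hence $F\le\int_0^Tf(y)\,dy$, and the substitution $y=T/(1+T\xi)$ yields
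\[
\frac{F}{T^2f}\le\varphi(T)+r\int_0^\infty\frac{\xi e^{-\xi}\,d\xi}{(1+T\xi)^3},\qquad
\varphi(T):=\int_0^\infty\frac{e^{-\xi}\,d\xi}{(1+T\xi)^2}.
\]
For $T\ge1/2$ we have $\xi/(1+T\xi)^3\le4/(27T)<1/3$. Therefore
\begin{equation}\label{Gb}
2f_TF/f^2\le2(1-r)\big(\varphi(T)+r/3\big).
\end{equation}
For $0<T\le2/3$,
\[
\frac{d}{dT}\,\frac{T^2e^{-1/T}}{1+\frac32T}
=e^{-1/T}\,\frac{1+\frac72T+\frac32T^2}{(1+\frac32T)^2}\ge e^{-1/T}.
\]
Since $T^2e^{-1/T}\varphi(T)=\int_0^Te^{-1/y}dy$, this gives $\varphi(T)\le1/(1+\frac32T)$ in that range. As $\varphi$ is decreasing, $\varphi\le4/7$ for $T\ge1/2$ and $\varphi\le1/2$ for $T\ge2/3$.

If $T\ge2/3$, the right side of \eqref{Gb} is at most $(1-r)(1+2r/3)\le1$. If $T\ge1/2$ and $r\ge1/3$, it is at most $\frac43(\frac47+\frac19)<1$. So $G\le0$ in both cases.
\end{proof}

\subsection{The tubular reactor}
\begin{theorem}\label{reactor}
Let $f(u)=(1-u)k(u)$ be given by (K1) with any $B>0$, or by (K2) with $\beta\le2$ or $\gamma\ge2(1+\beta)$.
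\begin{enumerate}
\item For all $c>0$ and $\la>0$, system \eqref{pde} has at most three steady states with $0\le u\le1$.
\item There is $c^*\in[0,4\max_{[0,1]}|f'|]$ such that the curve is S-shaped for $0<c<c^*$ and monotone for all other $c>0$. Moreover $c^*>0$ if and only if \eqref{cstr} holds.
\item Every solution of \eqref{pde} with continuous initial data $0\le u_0\le1$, $\vartheta_0\ge0$ converges to a steady state. If there are three steady states, ordered by $u(0)$, then the middle one is unstable and the other two are linearly stable.
\end{enumerate}
\end{theorem}
\begin{proof}
1 and 2. We may assume \eqref{cstr}, since otherwise $c^*=0$. For (K2) with $\beta\le2$, this implies $\gamma>2(1+\beta)$. So (H) holds by Lemma \ref{rates}, and Theorem \ref{main} applies with $\alpha=1$ and $c^*=1/\nu^*\in(0,\infty]$. It remains to bound $c$ when a degenerate point exists.

Let $\zeta=w'+cw$. Then $\zeta(0)=c$, $\zeta(1)=0$ and $\zeta'=-\la f'(u)w$. The sign of $\zeta'$ can only change from positive to negative, so $\zeta\ge0$ and $e^cw(1)>1$. At $x=1$, \eqref{wr} reads $e^cw(1)f(u(1))=f(s)$. Hence $f(u(1))<f(s)$. Since $f$ first increases and then decreases, it follows that $f(u)\ge f(0)=1$ along the solution.

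Integration of \eqref{ss} now gives $\la\le\la\int_0^1f(u)\,dx=cs<c$. On the other hand, $a'=a^2-ca+\la f'(u)$, $a(0)=0$ and $a(1)=c$. At the first point where $a=c/2$ we get $\la f'(u)\ge c^2/4$. Thus $c<4\max|f'|$.

3. The maximum principle gives $0\le u\le1$ and $\vartheta\ge0$. The difference $\vartheta-u$ solves a linear equation without reaction and decays exponentially. So the solution is global and bounded, and its orbit for $t\ge1$ is precompact in $C^1$. As in \cite{WS}, consider the weighted energy
\[
E(u)=\int_0^1e^{cx}\Big(\frac12u_x^2-\la\int_0^uf(y)\,dy\Big)dx+\frac c2e^cu(1)^2 .
\]
The first equation of \eqref{pde} differs from $u_t=u_{xx}+cu_x+\la f(u)$ by an exponentially decaying term. Hence
$\frac{d}{dt}E\le-\frac12\int_0^1e^{cx}u_t^2\,dx+Ce^{-\omega t}$ for some $C,\omega>0$. Thus $u_t\in L^2((0,1)\times(1,\infty))$, and the $\omega$-limit set consists of steady states. It is connected, so by part 1 it is a single point.

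In the variables $(u,\vartheta-u)$ the linearization is triangular, and its second block is stable. Stability is therefore decided by the principal eigenvalue $\mu_1$ of $\cL\phi=\mu_1\phi$, $\phi'(0)=\cB\phi=0$, with $\phi>0$. By \eqref{green},
\[
\mu_1\int_0^xe^{cy}w\phi\,dy=e^{cx}(w\phi'-w'\phi)(x).
\]
If $w>0$ on $[0,1)$, the right side at $x=1$ equals $-ce^c\phi(1)z_s$. If $w$ has a first zero $x_0<1$, then $x=x_0$ gives $\mu_1>0$, while $z_s<0$ by \eqref{cmp}. In both cases $\mu_1$ has the sign of $-\La'(s)$. The result follows from part 2 of Theorem \ref{main}.
\end{proof}

\subsection{The slab and the kinetic threshold}
\begin{theorem}\label{slab}
Let $c=0$ and $\nu\ge0$, and let $f$ be any of (K1)--(K3), with arbitrary positive parameters. Then the solution curve of \eqref{ss} is monotone or S-shaped. Under \eqref{cstr}, there is $b^*\in(0,\infty]$ such that, for a finite Biot number $1/\nu$, the curve is S-shaped if and only if $1/\nu<b^*$.
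\end{theorem}
\begin{proof}
If \eqref{cstr} fails, the curve is monotone. Otherwise apply Lemma \ref{rates} and Theorem \ref{main} with $\alpha=0$.
\end{proof}

\begin{theorem}\label{kin}
For (K1) and each $(c,\nu)$ satisfying (A), there is $B^*\in[4,\infty)$ such that the curve is monotone for $B\le B^*$ and S-shaped for $B>B^*$. For (K3) with $c=0$ and any $\nu\ge0$, the same holds with $\gamma$ in place of $B$.
\end{theorem}
\begin{proof}
Use the unknown $U=B(u-1)$ for (K1) and $U=(\gamma+u)/\gamma^2$ for (K3), and rescale $\la$. The nonlinearity becomes $-Ue^U$ or $e^{-1/U}$. The parameter now enters only through the boundary condition $\cB U=\theta$, where $\theta=-B$ or $\theta=1/\gamma$. The curve is defined by $z(s,\La)=\theta$, so at a cusp
\[
\partial_\theta\La'=-z_{s\la}/z_\la^2>0
\]
by Proposition \ref{trans}.

For $B>2$ or $\gamma>2$ we have $f''(0)>0$, and (H) holds. By \eqref{nec}, the points of $\cM$ stay away from $\theta$, locally uniformly in $\theta$. By Lemma \ref{loc} and the proof of Lemma \ref{rates}, they satisfy $U(0)\le-1$ or $U(0)\le2/3$, respectively. So Lemma \ref{count} applies with $\tau=-\theta$. In view of \eqref{cstr} and Theorem \ref{main}, it remains to show that the curve is not monotone for large values of the parameter.

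Return to \eqref{ss}, and for (K1) rescale $u$ so that $f=(1-u/B)e^u$. In both cases $f\le e^u$, and $f\to e^u$ locally uniformly as the parameter tends to infinity. From $s=\int_0^1p\,dx+\nu p(1)$ we get $\La(1)\ge1/((1+\nu)e)$.

Since $e^{cx}p$ is increasing, $u(1/2)\ge e^{-c}(s-u(1/2))$. Thus $u\ge\eta s$ on $[0,1/2]$, where $\eta=1/(1+e^c)$. It follows that
\[
s\ge\int_0^1p\,dx\ge\tfrac38e^{-c}\La(s)\min_{[\eta s,s]}f .
\]
Fix $s>1$ with $\frac83e^cse^{-\eta s}<1/((1+\nu)e)$. Then $\La(s)<\La(1)$ for all large values of the parameter.
\end{proof}

\section{Conclusion}
For the rates covered by Theorem \ref{reactor}, an adiabatic tubular reactor has at most three steady states, just as a stirred tank does. Every cusp of the response curve has the same orientation and unfolds toward stronger mixing. Turning points can therefore be created, but never destroyed, on the way to the stirred tank, where they are easily counted. The same argument applies to the catalyst slab, with the Biot number in the role of the P\'eclet number.

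The results are complete for the Frank-Kamenetskii reactor and for the slab with each of the three rates. For the Arrhenius reactor, we have not settled the range
\[
\beta>2,\qquad 4(1+\beta)/\beta<\gamma<2(1+\beta).
\]
In this range the reaction more than triples the absolute temperature, while the activation energy is less than twice the thermal energy at the adiabatic temperature. Condition (f3a) can fail there, and the only missing step is Proposition \ref{third}. Reactors with wall cooling or unequal P\'eclet numbers do not reduce to \eqref{ss} and are not covered.

\begin{thebibliography}{99}
\bibitem{Am} H.~Amann. Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces. \emph{SIAM Rev.}, 18:620--709, 1976.

\bibitem{Ar} R.~Aris. \emph{The Mathematical Theory of Diffusion and Reaction in Permeable Catalysts}. Clarendon Press, Oxford, 1975.

\bibitem{Co} D.~S. Cohen. Multiple stable solutions of nonlinear boundary value problems arising in chemical reactor theory. \emph{SIAM J. Appl. Math.}, 20:1--13, 1971.

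\bibitem{Da} E.~N. Dancer. On the structure of solutions of an equation in catalysis theory when a parameter is large. \emph{J. Differential Equations}, 37:404--437, 1980.

\bibitem{Dan} P.~V. Danckwerts. Continuous flow systems: distribution of residence times. \emph{Chem. Eng. Sci.}, 2:1--13, 1953.

\bibitem{DL} Y.~Du and Y.~Lou. Proof of a conjecture for the perturbed Gelfand equation from combustion theory. \emph{J. Differential Equations}, 173:213--230, 2001.

\bibitem{HM} S.~P. Hastings and J.~B. McLeod. The number of solutions to an equation from catalysis. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 101:15--30, 1985.

\bibitem{HLWD} A.~Hastir, F.~Lamoline, J.~J. Winkin, and D.~Dochain. Analysis of the existence of equilibrium profiles in nonisothermal axial dispersion tubular reactors. \emph{IEEE Trans. Automat. Control}, 65:1525--1536, 2020.

\bibitem{HWD} A.~Hastir, J.~J. Winkin, and D.~Dochain. On exponential bistability of equilibrium profiles of nonisothermal axial dispersion tubular reactors. \emph{IEEE Trans. Automat. Control}, 66:3235--3242, 2021.

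\bibitem{HH} V.~Hlav\'a\v cek and H.~Hofmann. Modeling of chemical reactors XVI. Steady state axial heat and mass transfer in tubular reactors. \emph{Chem. Eng. Sci.}, 25:173--185, 1970.

\bibitem{HW} S.-Y. Huang and S.-H. Wang. Proof of a conjecture for the one-dimensional perturbed Gelfand problem from combustion theory. \emph{Arch. Ration. Mech. Anal.}, 222:769--825, 2016.

\bibitem{KL} P.~Korman and Y.~Li. On the exactness of an S-shaped bifurcation curve. \emph{Proc. Amer. Math. Soc.}, 127:1011--1020, 1999.

\bibitem{KLO} P.~Korman, Y.~Li, and T.~Ouyang. Exact multiplicity results for boundary value problems with nonlinearities generalising cubic. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 126:599--616, 1996.

\bibitem{La} M.~Laabissi, M.~E. Achhab, J.~J. Winkin, and D.~Dochain. Equilibrium profiles of tubular reactor nonlinear models. In \emph{Proc. Int. Symp. on Mathematical Theory of Networks and Systems}, Notre Dame, 2002.

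\bibitem{RA} L.~R. Raymond and N.~R. Amundson. Some observations on tubular reactor stability. \emph{Canad. J. Chem. Eng.}, 42:173--177, 1964.

\bibitem{Sh} J.~Shi. Persistence and bifurcation of degenerate solutions. \emph{J. Funct. Anal.}, 169:494--531, 1999.

\bibitem{Ta} K.~Taira. A mathematical analysis of thermal explosions. \emph{Int. J. Math. Math. Sci.}, 28:581--607, 2001.

\bibitem{WS} Y.~Wang and J.~Shi. Dynamics of a reaction-diffusion benthic-drift model with strong Allee effect growth. arXiv:1909.03376, 2019.

\bibitem{WL} L.~R. Williams and R.~W. Leggett. Multiple fixed point theorems for problems in chemical reactor theory. \emph{J. Math. Anal. Appl.}, 69:180--193, 1979.
\end{thebibliography}
\end{document}
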